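\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,fullpage}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Pn{\mathbb{P}_n}
\def\Qm{\mathbb{Q}_m}
\def\bG{\mathbb{G}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\Var{\mathrm{Var}}
\def\dto{\overset{d}{\to}}
\def\SA{\Sigma_{\rm AGE}}

\title{Optimal Asymptotic Variance of $f$-divergence GAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An $f$-divergence GAN estimates the parameter of a generator from $n$ real observations and $\lambda n$ generated ones. Shen, Chen and Zhang derived the asymptotic variances of $f$-GAN and of its logistic variant AGE, and left their general comparison open. We show that neither dominates, and that at any fixed $\lambda$ AGE can be worse by an arbitrarily large factor. For well-specified discriminator classes we determine the optimal variance for every $f$ and $\lambda$, whether or not the generator is misspecified. There are two bounds, according to whether the estimator uses the latent distribution, and one regression step on the samples of AGE attains each of them. The smaller one is the Cram\'er--Rao bound for unlimited simulation. For correctly specified generators we need no score oracle, no assumption on the discriminator and no growth of $\lambda$. Under identifiability, differentiability in quadratic mean and continuity of the generator, $\lambda n$ generator evaluations give the efficiency of maximum likelihood for any $\lambda>0$. No sublinear budget does so. Under misspecification, no rate of convergence can be guaranteed without some further restriction.
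\end{abstract}

\section{Introduction}

Generative Adversarial Networks (GANs) \cite{gan} fit distributions that can be simulated but whose densities cannot be evaluated. Their estimation error has two sources, the real sample and the generated sample. This paper determines how much the second source has to cost.

Let $X_1,\dots,X_n$ be i.i.d.\ from a law $P$ on $\R^d$ with density $p_*$. A generator $G_\theta$, $\theta\in\Theta\subset\R^p$, maps a Euclidean latent variable $Z\sim\mu$ to a variable with law $P_\theta$ and density $p_\theta$. For a smooth $f$ with $f(1)=0$ and $f''>0$, the target is the minimizer $\theta^*$ of
\[
L(\theta)=\int p_*(x)\,f\big(p_\theta(x)/p_*(x)\big)\,dx .
\]
The $f$-GAN method \cite{fgan} estimates $\theta^*$ with the help of $m=\lfloor\lambda n\rfloor$ latent draws and a discriminator that estimates $\ln(p_*/p_\theta)$.

Our starting point is the work of Shen, Chen and Zhang \cite{scz}, which extends \cite{biau} to general $f$ and $\lambda$. They introduced Adversarial Gradient Estimation (AGE), in which the discriminator is trained by logistic regression, and their main theorems give the asymptotic variances $\SA$ of AGE and $\Sigma_f$ of $f$-GAN. They found AGE preferable when the discriminator and the generator use independent latent samples and, for some divergences, when $\lambda$ is large. For the algorithms as ordinarily run, the comparison at a given $\lambda$ was left open \cite[Section 4.2]{scz}. Under correct specification they obtained the variance $(1+1/\lambda)\cI^{-1}$, where $\cI$ is the Fisher information, by a local GAN that is given the score function or a root-$n$ estimate of it.

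We improve these results in three ways, summarized in Table~\ref{tab}. First, we construct estimators from the same two samples whose variances satisfy
\[
\Sigma^*_\infty\preceq\Sigma^*_\lambda\preceq\SA\qquad\text{and}\qquad\Sigma^*_\lambda\preceq\Sigma_f
\]
for all $f$ and $\lambda$, and we prove matching lower bounds (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The variance $\Sigma^*_\infty$, which AGE reaches in general only as $\lambda\to\infty$, is attained at every fixed $\lambda$. Second, we settle the open comparison (Theorems~\ref{thm:gap} and~\ref{thm:counter}). Whenever the two methods differ, either can be the better one, even for Gaussian location families. Third, for a correctly specified generator we attain $\cI^{-1}$ with $\lambda n$ generator evaluations in total, without the score or a well-specified discriminator (Theorem~\ref{thm:univ}). This statement fails for every sublinear budget (Theorem~\ref{thm:budget}), and it has no analogue under misspecification (Theorem~\ref{thm:norate}).

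\begin{table}[t]
\centering
\caption{Optimal asymptotic variances at a fixed ratio $\lambda$.}\label{tab}
\begin{tabular}{lcc}
\toprule
Assumption & Latent law not used & Latent law used\\\midrule
Discriminator class well specified & $\Sigma^*_\lambda$ & $\Sigma^*_\infty$\\
Generator correctly specified & $(1+1/\lambda)\cI^{-1}$ & $\cI^{-1}$\\
Neither & no rate & no rate\\\bottomrule
\end{tabular}
\end{table}

Several earlier works learn the score or the density ratio from simulations. Kaji, Manresa and Pouliot \cite{kmp} obtain $(1+1/\lambda)\cI^{-1}$ for the Jensen--Shannon GAN with a nonparametric discriminator, under conditions on how well it is estimated. Nickl and P\"otscher \cite{np} obtain the same variance for smooth univariate densities. Metzger \cite{metzger} treats $f$-GAN with negligible simulation error. Score matching estimators are studied in \cite{khoo,jwy}. The one in \cite{jwy} attains $\cI^{-1}$ when its Monte Carlo error is $o(n^{-1/2})$, which with independent draws requires $\lambda\to\infty$. Forneron \cite{forneron} removes simulation noise at fixed $\lambda$ by scrambling, but for a given finite set of moments, which need not be efficient.

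Our tools have their own history. The optimality of logistic regression for density ratios is due to Qin \cite{qin}. Kanamori, Suzuki and Sugiyama \cite{kss} optimally pooled two samples to estimate the \emph{value} of an $f$-divergence, and our first correction uses the same pooling weight. Regression on a growing list of moments or control variates follows \cite{hansen,chamberlain,portier}. Section~\ref{sec:correct} combines Le Cam's one-step method \cite{lecam}, sample splitting \cite{klaassen}, estimated scores as moments \cite{gt}, iterate averaging \cite{pj} and stratification \cite{haber}. The two impossibility proofs hide information at fine scales, in the tradition of \cite{devroye,bm}.

Section~\ref{sec:method} describes the estimators and Section~\ref{sec:general} gives the general theory. Sections~\ref{sec:mis} and~\ref{sec:correct} treat misspecified and correctly specified generators, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

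\medskip\noindent\textbf{Notation}\quad
$\E$ and $\Var$ refer to $P$ unless another law is indicated. $\Pn$ and $\Qm$ are averages over the real sample and over an independent i.i.d.\ sample $Z_1,\dots,Z_m$ from $\mu$. We write $x^{\otimes2}=xx^\top$, $e_i$ for the $i$th unit vector, $G_\#\nu$ for the image of a measure $\nu$ under $G$, and $\preceq$ for the positive semidefinite order.

\section{$f$-divergence GAN}\label{sec:method}

\subsection{$f$-GAN and AGE}

Let $\{D_\psi\}$, with $\psi$ in an open subset of $\R^q$, be a class of real-valued discriminators. Put $r_\psi=e^{D_\psi}$, $\phi_\psi=\nabla_\psi D_\psi$ and $\eta=(\theta,\psi)$, and define
\[
g(z;\eta)=\nabla_\theta\Big[f'\big(1/r_\psi(G_\theta(z))\big)\Big],\qquad
\Delta_\eta[a]=\Pn a-\Qm[(r_\psi a)\circ G_\theta].
\]
When $r_\psi=p_*/p_\theta$, the mean of $g$ is $\nabla L(\theta)$ \cite[Section 2.2]{scz}, and $\Delta_\eta[a]$ has mean zero for every integrable $a$. The stationarity equations of both methods are
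\begin{equation}\label{eq:est}
\Qm g(\cdot;\eta)=0,\qquad \Delta_\eta[w(r_\psi)\phi_\psi]=0 .
\end{equation}
They differ only in the weight $w$, which is
\[
w_f(r)=f''(1/r)/r^2\quad\text{for $f$-GAN},\qquad \omega(r)=\lambda/(\lambda+r)\quad\text{for AGE}.
\]
For the KL, reverse KL, Jensen--Shannon (JS) and squared Hellinger divergences, $w_f$ is proportional to $1$, $1/r$, $1/(1+r)$ and $1/\sqrt r$. By the $f$-GAN or AGE estimator we mean a consistent sequence that solves \eqref{eq:est} up to $o_p(n^{-1/2})$.

\subsection{Corrected AGE}

Equations \eqref{eq:est} use only finitely many of the available mean-zero statistics. We regress the error of AGE on more of them. Let $b_1,b_2,\dots$ list the functions $\cos(\xi^\top x)$ and $\sin(\xi^\top x)$ with rational $\xi$, so that the frequency of $b_j$ has norm at most $j$. Let $c_1,c_2,\dots$ be such a list on the latent space. By uniqueness of Fourier transforms, each list has dense span in $L^2$ of any finite measure. With $K=\lceil\ln n\rceil$, set
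\[
M_0(\eta)=\big(\Qm g(\cdot;\eta),\ \Delta_\eta[\omega(r_\psi)\phi_\psi]\big),\qquad
M_1(\eta)=\big(\Delta_\eta[\omega(r_\psi)b_j]\big)_{j\le K}.
\]
This is \emph{version I}, which does not use $\mu$. \emph{Version II} appends $(\Qm c_j-\E_\mu c_j)_{j\le K}$ to $M_1$, and so uses the characteristic function of $\mu$.

\begin{algo}[Corrected AGE]\label{alg:corr}
Start from a pilot $\tilde\eta=(\tilde\theta,\tilde\psi)$, for example the AGE estimator.
\begin{enumerate}[itemsep=1pt]
\item Evaluate $M_0,M_1$ and their Jacobians $\dot M_0,\dot M_1$ at $\tilde\eta$. Let $\Lambda$ be the first $p$ rows of $\dot M_0^{-1}$ and let $R=\dot M_1\dot M_0^{-1}$. Put $U=-\Lambda M_0$ and $T=M_1-RM_0$.
\item With $\Lambda$ and $R$ held fixed, $(U,T)$ is an average over the real sample plus an average over the latent sample. Let $\hat\Gamma$ be the sample covariance of the first summands plus $\lambda^{-1}$ times that of the second.
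\item Return $\hat\theta=\tilde\theta+U-\hat\Gamma_{UT}(\hat\Gamma_{TT}+K^{-1}I)^{-1}T$.
\end{enumerate}
\end{algo}

\section{General asymptotic analysis}\label{sec:general}

Fix $\lambda\in(0,\infty)$. As in \cite{scz}, this section assumes a well-specified discriminator class and allows the generator to be misspecified.
\begin{enumerate}[label=\textit{A\arabic*},itemsep=2pt]
\item $D_\psi(x)$ is twice continuously differentiable in $(x,\psi)$, and $\psi_1$ is an additive intercept. For $\theta$ near $\theta^*$, $dP/dP_\theta=r_{\psi(\theta)}$ with $\psi(\cdot)$ continuously differentiable. Write $\psi^*=\psi(\theta^*)$ and $\eta^*=(\theta^*,\psi^*)$.
\item For $w\in\{\omega,w_f\}$, the functions $G_\theta$, $g$, $w(r_\psi)\phi_\psi$ and $(r_\psi w(r_\psi)\phi_\psi)\circ G_\theta$ are twice continuously differentiable in $\eta$ near $\eta^*$. These derivatives, and the last three functions themselves, have envelopes near $\eta^*$ with a finite moment of some order greater than $2$.
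\item $\theta^*$ is an interior point of $\Theta$, the formula $\nabla L(\theta)=\E_\mu g(Z;\theta,\psi(\theta))$ holds near $\theta^*$, and $H=\nabla^2L(\theta^*)\succ0$. The matrix $\E[\phi_{\psi^*}^{\otimes2}]$ is finite and positive definite.
\end{enumerate}
From now on $G,r,\phi,g$ without parameters are evaluated at $\eta^*$, and a weight $w$ stands for $w(r(x))$. With $J=\nabla\psi(\theta^*)$, the Fisher score of $p_\theta$ at $\theta^*$ is $S=-J^\top\phi$. In particular, it lies in the span of the discriminator features.

\subsection{Asymptotic normality}

Let $\cA$ be the set of $a:\R^d\to\R^p$ with $\E[\|a\|^2/\omega]<\infty$ and $\E[a\phi^\top]=\E[w_fS\phi^\top]$. For $a\in\cA$ define
\[
\Sigma(a)=H^{-1}\Big[\Var(a)+\lambda^{-1}\Var_\mu\big((ra)\circ G+g\big)\Big]H^{-1}.
\]
The following lemma restates the variances of \cite[Section 3.3]{scz} in this notation.

\begin{lemma}\label{lem:var}
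Assume A1--A3 and let $w\in\{\omega,w_f\}$. The estimator defined by \eqref{eq:est} is root-$n$ consistent for $\eta^*$, and its $\theta$-component is asymptotically normal with variance $\Sigma(a_w)$, where
\[
a_w=\E[w_fS\phi^\top]\,\E[w\phi^{\otimes2}]^{-1}\,w\phi .
\]
Thus $\SA=\Sigma(a_\omega)$ and $\Sigma_f=\Sigma(w_fS)$.
\end{lemma}

Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto the span of the entries of $\phi$ in $L^2(\omega P)$ and $L^2(P)$, applied coordinatewise. Then $a_\omega=\omega\Pi(w_fS/\omega)$. Put $\bar g(x)=\E_\mu[g(Z)\mid G(Z)=x]$, which is in $L^2(\omega P)$ because $\omega P\le\lambda P_{\theta^*}$. Define
\begin{gather*}
\gamma=\bar g-\Pi\bar g,\qquad a_\lambda=a_\omega-\omega\gamma/\lambda,\\
\Sigma^*_\lambda=\Sigma(a_\lambda),\qquad
\Sigma^*_\infty=H^{-1}\Var\big(\Pi_0(w_fS)\big)H^{-1}.
\end{gather*}

\begin{theorem}\label{thm:upper}
Assume A1--A3 and $\tilde\eta-\eta^*=O_p(n^{-1/2})$. The output of Algorithm~\ref{alg:corr} satisfies
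\[
\sqrt n(\hat\theta-\theta^*)\dto\cN(0,\Sigma^*_\lambda)\ \text{ in version I},\qquad
\sqrt n(\hat\theta-\theta^*)\dto\cN(0,\Sigma^*_\infty)\ \text{ in version II}.
\]
Moreover $\Sigma^*_\infty\preceq\Sigma^*_\lambda\preceq\Sigma(a)$ for all $a\in\cA$.
\end{theorem}

See Appendix~\ref{app:general} for the proofs. No smoothness of $\bar g$ is required.

\subsection{Efficiency bounds}

For the lower bounds we perturb $(P,\mu)$ in a way that keeps the population version of \eqref{eq:est} valid. Given $\beta\in\R^q$ and a bounded $v$ with $\E_\mu v=0$, let
\[
\mu_t=(1+tv)\mu,\qquad \psi_t=\psi(\theta_t)+t\beta+\kappa_te_1,\qquad P^{t}=r_{\psi_t}\cdot(G_{\theta_t})_\#\mu_t,
\]
where $(\theta_t,\kappa_t)$ is the solution near $(\theta^*,0)$ of
\begin{equation}\label{eq:path}
\E_{\mu_t}r_{\psi_t}(G_{\theta_t}(Z))=1,\qquad \E_{\mu_t}g(Z;\theta_t,\psi_t)=0 .
\end{equation}
Thus $D_{\psi_t}$ is the optimal discriminator at $\theta_t$, and the population gradient of the generator vanishes there. Paths with $v=0$ describe a known latent law. An estimator is \emph{regular} along a family of paths if $\sqrt n(\hat\theta-\theta_{t})$ has the same limit law along all of them, when the samples come from $(P^t,\mu_t)$ with $t=n^{-1/2}$. We use two more conditions.
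\begin{enumerate}[label=\textit{B\arabic*},itemsep=2pt]
\item Near $\eta^*$, $r_\psi\circ G_\theta$ and its gradient in $\eta$ have a $\mu$-integrable envelope. Also $\E\sup_{\psi,\psi'}(r_\psi/r_{\psi'})(1+\|\phi_\psi\|^2)<\infty$, with the supremum over a neighborhood of $\psi^*$.
\item For bounded $v$, the map $\theta\mapsto(G_\theta)_\#(v\mu)$ is continuous in total variation at $\theta^*$.
\end{enumerate}

\begin{theorem}\label{thm:lower}
Assume A1--A3 and B1.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If B2 holds, the limit law of any estimator that is regular along all the paths is $\cN(0,\Sigma^*_\lambda)$ convolved with some probability law.
\item The limit law of any estimator that is regular along the paths with $v=0$ is $\cN(0,\Sigma^*_\infty)$ convolved with some probability law. This holds even if the estimator has unlimited simulation.
\end{enumerate}
Versions I and II of Algorithm~\ref{alg:corr} are regular in the senses (i) and (ii), respectively.
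\end{theorem}

\begin{remark}
Condition B2 holds if $\mu$ has a density, $G_\theta(z)$ is continuously differentiable in $(\theta,z)$, and $\nabla_zG$ has rank $d$ almost everywhere. To see this, complete $G_\theta$ locally to a diffeomorphism by appending coordinates of $z$, and change variables. The paths require the discriminator class to be correct at $\theta_t$. If $D_\psi$ is linear in $\psi$ and $v=0$, it is then correct at every $\theta$ near $\theta^*$, as in A1.
\end{remark}

\section{Model misspecification}\label{sec:mis}

\subsection{Generator efficiency}

The losses of the two existing methods have exact expressions. The proofs for this section are in Appendix~\ref{app:mis}.

\begin{theorem}\label{thm:gap}
Assume A1--A3 and put $\varrho=w_fS/\omega-\Pi(w_fS/\omega)$. Then
\[
\SA-\Sigma^*_\lambda=H^{-1}\E\big[\omega(\gamma/\lambda)^{\otimes2}\big]H^{-1},\qquad
\Sigma_f-\Sigma^*_\lambda=H^{-1}\E\big[\omega(\varrho+\gamma/\lambda)^{\otimes2}\big]H^{-1}.
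\]
\end{theorem}

So version I improves strictly on AGE unless $\bar g$ lies in the span of the features. The term $\varrho$ is the inefficiency of the $f$-GAN discriminator. The term $\gamma$ depends on how the generator moves individual points, and it can cancel $\varrho$.

To exploit this, let $P=\mu=\cN(0,I_2)$, $\Theta=[-1,1]$, $D_\psi(x)=\psi_1+\psi_2x_1+\psi_3x_2$ and
\begin{equation}\label{eq:ex}
G_\theta(z)=(\rho,\theta)^\top+\Phi_\theta(z),\qquad \rho>0,
\end{equation}
where $\Phi_\theta$ is a smooth flow that preserves $\mu$. Whatever the flow, $P_\theta=\cN((\rho,\theta)^\top,I_2)$.

\begin{theorem}\label{thm:counter}
Fix $\lambda>0$. Suppose that $f$ and its first four derivatives grow at most polynomially in $t$ and $1/t$, and that $w_f/\omega$ is not constant.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item For every $\rho$, the trivial flow gives $\SA<\Sigma_f$, and some other flow gives $\SA>\Sigma_f$.
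\item For $f(t)=-\ln t$ and $\Phi_\theta$ the rotation through the angle $\theta/\rho$,
\[
\Sigma_f=\Sigma^*_\infty=1,\qquad \SA=2+\frac{e^{\rho^2}}{\lambda}-\frac1{\E\omega}\sim\frac{e^{\rho^2}}\lambda\quad(\rho\to\infty).
\]
\end{enumerate}
Conditions A1--A3 hold in all these examples.
\end{theorem}

If $w_f/\omega$ is constant, the two methods solve the same equations. Among the four divergences above, this happens only for JS with $\lambda=1$. In every other case the comparison cannot be decided from $P$, $\{P_\theta\}$ and the discriminator class. This is consistent with the positive results of \cite{scz}, which use two independent latent samples or let $\lambda$ grow in a fixed model.

\subsection{The need for a restriction}

One would like to drop the assumption on the discriminator. Under misspecification it can be traded for other restrictions, as in \cite{kmp,metzger}, but it cannot simply be omitted. Say that an estimator has \emph{budget} $m_n$ if it uses the real sample, the latent law, independent randomization, and at most $m_n$ values $G_\theta(z)$ at adaptively chosen pairs $(\theta,z)$.

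\begin{theorem}\label{thm:norate}
Fix $f$, finite budgets $m_n$, an estimator with these budgets, and a positive sequence $\epsilon_n\to0$. There are a generator and a density $p_*\in[3/4,5/4]$ on $[0,1]$ such that
\[
\limsup_{n\to\infty}\Pr\big(|\hat\theta_n-\theta^*|>\epsilon_n\big)\ge1/2 .
\]
The generator is continuous in probability in $\theta\in[-1/2,1/2]$, and $p_\theta=1+\theta\xi$ with $|\xi|=1$.
\end{theorem}

\section{Correct model specification}\label{sec:correct}

Now let $P=P_{\theta^*}$ and $\cI=\E[S^{\otimes2}]$. The proofs for this section are in Appendix~\ref{app:correct}.

\subsection{Well-specified discriminators}

\begin{corollary}\label{cor}
Under A1--A3 and correct specification, $\SA=\Sigma_f=\Sigma^*_\lambda=(1+1/\lambda)\cI^{-1}$ and $\Sigma^*_\infty=\cI^{-1}$.
\end{corollary}

Hence, for every $f$, any well-specified class already gives the variance for which the local GAN of \cite[Section 5.2]{scz} was designed. The JS case appears in \cite{kmp}. Version II removes the factor $1+1/\lambda$.

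\subsection{Optimal GAN without the score}

We now drop A1--A3 and count \emph{every} evaluation of the generator against the budget $m$. Lebesgue densities are no longer needed. Every law on a Euclidean space is an image of the uniform law, so we may take $\mu$ uniform on $[0,1]$. We assume only the following.
\begin{enumerate}[label=\textit{C\arabic*},itemsep=2pt]
\item $\Theta$ is compact, $\theta^*$ is an interior point, and $P_{\theta_j}\to P$ weakly implies $\theta_j\to\theta^*$.
\item The model is differentiable in quadratic mean at $\theta^*$, with $\cI\succ0$:
\[
\int\Big(\sqrt{dP_{\theta^*+h}}-\sqrt{dP}-\tfrac12h^\top S\sqrt{dP}\Big)^2=o(\|h\|^2).
\]
\item $G_\theta(Z)\to G_{\theta^*}(Z)$ in probability as $\theta\to\theta^*$.
\end{enumerate}
The families in Theorem~\ref{thm:norate} satisfy these conditions whenever $P$ is one of their interior members.

The algorithm learns the score by discriminating between two \emph{generated} distributions, and then trains the generator on that feature. Let $N=\lceil\sqrt n\rceil$ and $\delta=n^{-1/(16p)}$. Let $\cC_n$ be the partition of $\R^d$ into the dyadic cubes of side $2^{-j}$ in $[-j,j)^d$ and the complement of that box, with $j$ the largest integer that gives at most $\ln n$ cells.

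\begin{algo}[Local GAN with a learned score]\label{alg:local}\leavevmode
\begin{enumerate}[itemsep=1pt]
\item Draw $N$ points from each $P_\theta$ with $\theta\in\Theta\cap\delta^2\mathbb Z^p$. Let $\theta_1$ be the grid point whose sample is closest in Kolmogorov distance to $X_1,\dots,X_N$.
\item Draw $N$ new points from $P_{\theta_1}$ and from each $P_{\theta_1+\delta e_i}$, with cell frequencies $\hat q_0$ and $\hat q_i$ on $\cC_n$. On each cell let $\hat s_i$ be $2(\sqrt{\hat q_i/\hat q_0}-1)/\delta$ clipped to $[-\ln n,\ln n]$, or $0$ if $\hat q_0=0$. Put $\hat\cI=\sum_{\rm cells}\hat q_0\hat s^{\otimes2}$ and $\ell=\hat\cI^{-1}\hat s$. Let $\bar\ell$ be the average of $\ell$ over $X_{N+1},\dots,X_n$.
\item Split the remaining budget $m'$ into batches $m_1,m_2,\dots$ with $2^j\le m_j<3\cdot2^j$. For each $j$ in turn, draw new latent points $Z_{j1},\dots,Z_{jm_j}$ and compute
\[
Y_j=\theta_j+\bar\ell-\frac1{m_j}\sum_{i=1}^{m_j}\ell(G_{\theta_j}(Z_{ji})).
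\]
Let $\theta_{j+1}$ be the projection of $Y_j$ onto the closed ball of radius $\delta$ about $\theta_1$.
\item Return $\hat\theta=\sum_jm_jY_j/m'$.
\end{enumerate}
In the \emph{plain} version the $Z_{ji}$ are i.i.d.\ uniform. In the \emph{stratified} version they are independent and $Z_{ji}$ is uniform on $[(i-1)/m_j,i/m_j)$. If a step is undefined, return any point of $\Theta$.
\end{algo}

\begin{theorem}\label{thm:univ}
Assume C1 and C2.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $m/n\to\lambda\in(0,\infty)$, the plain version satisfies $\sqrt n(\hat\theta-\theta^*)\dto\cN(0,(1+1/\lambda)\cI^{-1})$.
\item If C3 holds and $\liminf m/n>0$, the stratified version satisfies
\[
\hat\theta-\theta^*=\cI^{-1}\Pn S+o_p(n^{-1/2}),\qquad\text{so that}\qquad\sqrt n(\hat\theta-\theta^*)\dto\cN(0,\cI^{-1}).
\]
\end{enumerate}
\end{theorem}

The expansion in (ii) is that of an efficient maximum likelihood estimator. The plain version needs only a sampler for $P_\theta$, and for such estimators the factor in (i) cannot be lowered. Indeed, for $G_\theta(z)=\theta+z$ with $Z\sim\cN(c,\cI^{-1})$ and $c$ unknown, the problem is to estimate a difference of two Gaussian means from samples of sizes $n$ and $m$. The budget in (ii) is also sharp.

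\begin{theorem}\label{thm:budget}
Suppose $\liminf m_n/n=0$. For every estimator with budget $m_n$, there are a generator $G_\theta(z)=\theta+F(z)$ with $\Theta=[-1,1]$ and a true value $\theta^*$ satisfying C1--C3, such that $\sqrt n|\hat\theta_n-\theta^*|\to\infty$ in probability along a subsequence.
\end{theorem}

Consequently, a single estimator can be efficient in all models satisfying C1--C3 if and only if $\liminf m_n/n>0$.

\section{Conclusion}\label{sec:concl}

When either the generator or a parametric discriminator class is correctly specified, a linear amount of simulation gives the same first-order accuracy as an unlimited amount. For estimators that ignore the latent law, $\Sigma^*_\lambda$ gives the exact cost of simulation, and in general neither AGE nor $f$-GAN attains it. Our results are asymptotic for a fixed model, and we make no claim about finite-sample performance. We have not determined the weakest nonparametric smoothness that permits root-$n$ estimation under misspecification.

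\begin{appendices}

\section{Preliminaries}

Let $\cH=L^2_0(P)\times L^2_0(\mu)$ be the space of pairs of centered functions, with $\|(u,v)\|^2=\E u^2+\lambda^{-1}\E_\mu v^2$, and let $\bG(u,v)=\Pn u+\Qm v$. Then $\sqrt n\,\bG h\dto\cN(0,\|h\|^2)$, and $n\E(\bG h)^2\le2\|h\|^2$ for all $h$ once $n$ is large. Vectors of elements of $\cH$ are treated coordinatewise. For $a\in\cA$, the Gram matrix of
\[
\iota_a=H^{-1}\big(a-\E a,\ \E a-(ra)\circ G-g\big)
\]
is $\Sigma(a)$. Define the closed subspaces
\begin{align*}
\cK_1&=\{(e,-(re)\circ G):\E[e^2/\omega]<\infty,\ \E[e\phi]=0\},\\
\cK_2&=\{(e,v)\in\cH:\E[e\phi]=0\}.
\end{align*}
Since $\phi_1=1$, we have $\cK_1\subset\cK_2\subset\cH$. Since $1+r/\lambda=1/\omega$, the squared norm on $\cK_1$ is $\E[e^2/\omega]$.

\begin{lemma}\label{lem:proj}
For every $a\in\cA$, the projections of $\iota_a$ onto $\cK_1^\perp$ and $\cK_2^\perp$ have Gram matrices $\Sigma^*_\lambda$ and $\Sigma^*_\infty$, and
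\begin{equation}\label{eq:pyth}
\Sigma(a)=\Sigma^*_\lambda+H^{-1}\E\big[(a-a_\lambda)^{\otimes2}/\omega\big]H^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
We have $a_\lambda\in\cA$ because $\E[\omega\gamma\phi^\top]=0$. Hence the coordinates of $\iota_a-\iota_{a_\lambda}$ lie in $\cK_1$. The inner product of $H\iota_{a_\lambda}$ with $(e,-(re)\circ G)\in\cK_1$ is
\[
\E\big[e(a_\lambda/\omega+\bar g/\lambda)\big]=\E\big[e\,\Pi(w_fS/\omega+\bar g/\lambda)\big]=0 .
\]
So the first projection is $\iota_{a_\lambda}$, and \eqref{eq:pyth} follows by Pythagoras. The space $\cK_2^\perp$ consists of the pairs $(u,0)$ with $u$ a centered element of the span of $\phi$. The second claim follows because $\Pi_0a=\Pi_0(w_fS)$ for $a\in\cA$.
\end{proof}

We use the convolution theorem in the following form \cite[Theorem 3.11.2]{vw}. Suppose local alternatives indexed by a linear space $\cT\subset\cH$ have log-likelihood ratios $\sqrt n\,\bG h-\|h\|^2/2+o_p(1)$, and their targets satisfy $\sqrt n(\theta_{n,h}-\theta^*)\to\langle\iota,h\rangle$. Then the limit law of a regular estimator is $\cN(0,V)$ convolved with a probability law, where $V$ is the Gram matrix of the projection of $\iota$ onto the closure of $\cT$.

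\section{Proofs in Section~\ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:var}}

Let $A_\psi$ be $w(r_\psi)\phi_\psi$ or $\omega(r_\psi)b_j$, and write $A=A_{\psi^*}$. By A2, the mean of $\Delta_\eta[A_\psi]$ may be differentiated under the integral. In its $\psi$-derivative at $\eta^*$ the two terms containing $\nabla_\psi A_\psi$ cancel, leaving $-\E[A\phi^\top]$. The mean vanishes on the curve $\psi=\psi(\theta)$, so its Jacobian in $\eta$ is
\begin{equation}\label{eq:jac}
\E[A\phi^\top]\,(J,\,-I).
\end{equation}
Put $H_w=\E[w\phi^{\otimes2}]\succ0$, and let $C$ be the $\psi$-Jacobian of $\E_\mu g$ at $\eta^*$. We have $\nabla_\psi f'(1/r_\psi)=-r_\psi w_f(r_\psi)\phi_\psi$. Exchanging the two derivatives shows that $C^\top$ is the $\theta$-Jacobian of the mean of $\Delta_\eta[w_f(r_\psi)\phi_\psi]$. By \eqref{eq:jac},
\begin{equation}\label{eq:C}
C=J^\top H_{w_f}=-\E[w_fS\phi^\top].
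\end{equation}
By A3, $\E_\mu g$ has Jacobian $(H,0)-C(J,-I)$. The population Jacobian of \eqref{eq:est} therefore has the two row blocks $(H,0)-C(J,-I)$ and $H_w(J,-I)$. It is nonsingular, and the first $p$ rows of its inverse are $H^{-1}(I,\,CH_w^{-1})$. By A2 the empirical Jacobian converges uniformly near $\eta^*$. A Taylor expansion of \eqref{eq:est} now gives root-$n$ consistency and
\[
\hat\theta-\theta^*=H^{-1}\big(\Delta_{\eta^*}[a_w]-\Qm g\big)+o_p(n^{-1/2})=\bG\iota_{a_w}+o_p(n^{-1/2}).
\]
Here $a_w=-CH_w^{-1}w\phi$ belongs to $\cA$ by A2, and $a_{w_f}=w_fS$ by \eqref{eq:C}.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

The matrix inequalities follow from Lemma~\ref{lem:proj} and $\cK_1\subset\cK_2$. Write $O_*(x_n)$ for a quantity that is $O_p(K^cx_n)$ for some constant $c$.

\medskip\noindent\textit{Step I: linearization.}
Let $M=(M_0,M_1)$, which has $O(K)$ entries. The functions $b_j$ with $j\le K$ and their first two derivatives are $O(K^2)$. Also $\omega(r_\psi)$ is the first entry of $\omega(r_\psi)\phi_\psi$, and $r_\psi\omega(r_\psi)\le\lambda$. So by A2, up to a factor $O(K^2)$, the summands of $M$ and their first derivatives have an envelope in $L^{2+\epsilon}$ for some $\epsilon>0$, and their second derivatives have one in $L^1$. Chebyshev's inequality and Taylor's formula give
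\begin{gather*}
M(\eta^*)=O_*(n^{-1/2}),\qquad \dot M(\tilde\eta)=\E\dot M(\eta^*)+O_*(n^{-1/2}),\\
M(\tilde\eta)=M(\eta^*)+\dot M(\tilde\eta)(\tilde\eta-\eta^*)+O_*(n^{-1}).
\end{gather*}
The terms in $\tilde\eta-\eta^*$ cancel exactly in $\tilde\theta+U-\theta^*$ and in $T$. By \eqref{eq:jac}, the row of the population version of $R$ that belongs to $b_j$ is $(0,\,\E[\omega b_j\phi^\top]H_\omega^{-1})$, and the row that belongs to $c_j$ is zero. Therefore
\[
\tilde\theta+U-\theta^*=\bG\iota+O_*(n^{-1}),\qquad T=\bG\tau+O_*(n^{-1}).
\]
Here $\iota=\iota_{a_\omega}$. The entries of $\tau$ are the pairs $(e,-(re)\circ G)$ with $e=\omega(b_j-\Pi b_j)$, $j\le K$, and in version II also the pairs $(0,c_j-\E_\mu c_j)$.

Let $\Gamma$ be the Gram matrix of $(\iota,\tau)$. Replacing $\tilde\eta,\Lambda,R$ in $\hat\Gamma$ by their population values costs $O_*(n^{-1/2})$, by Cauchy--Schwarz. The remaining products have a moment of some order $s\in(1,2]$, so their averages are within $O_*(n^{1/s-1})$ of their means, by the von Bahr--Esseen inequality. Thus $\hat\Gamma=\Gamma+O_*(n^{-\alpha})$ for some $\alpha\in(0,1/2]$. The regularized inverses have operator norm at most $K$. With $B_K=\Gamma_{UT}(\Gamma_{TT}+K^{-1}I)^{-1}$ we obtain
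\begin{equation}\label{eq:lin}
\hat\theta-\theta^*=\bG(\iota-B_K\tau)+O_*(n^{-1/2-\alpha}),
\end{equation}
and the remainder is $o_p(n^{-1/2})$.

\medskip\noindent\textit{Step II: the limit of the regression.}
Let $\cK$ be the closed span of the entries of $\tau$ over all $K$. The $i$th row of $B_K$ minimizes $\|\iota_i-b^\top\tau\|^2+K^{-1}\|b\|^2$ over $b$. Comparison with fixed finite linear combinations shows that $B_K\tau$ converges to the projection of $\iota$ onto $\cK$.

In version I, $\cK=\cK_1$, because the $b_j$ have dense span in $L^2(\omega P)$ and multiplication by $\omega$ is an isometry onto $L^2(P/\omega)$. In version II, $\cK\subset\cK_2$ and $\cK$ contains $\{0\}\times L^2_0(\mu)$. An element of $\cK_2$ orthogonal to $\cK$ is thus of the form $(e,0)$, with $\E[e\,\omega(b_j-\Pi b_j)]=0$ for all $j$. This gives $e=\Pi e$, and then $\E[e\phi]=0$ forces $e=0$. So $\cK=\cK_2$.

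By \eqref{eq:lin}, $\hat\theta-\theta^*=\bG\iota^*+o_p(n^{-1/2})$, where $\iota^*$ is the projection of $\iota$ onto $\cK_1^\perp$ or $\cK_2^\perp$. Lemma~\ref{lem:proj} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

At $t=0$ the left side of the first equation in \eqref{eq:path} equals $e^\kappa$ for all $\theta$ near $\theta^*$. The Jacobian of \eqref{eq:path} in $(\theta,\kappa)$ therefore has row blocks $(0,1)$ and $(H,Ce_1)$. By A2, B1 and the implicit function theorem, $(\theta_t,\kappa_t)$ exists and is differentiable.

Put $\bar v_\theta(x)=\E_\mu[v(Z)\mid G_\theta(Z)=x]$, $\bar v=\bar v_{\theta^*}$, $\beta'=\beta+\dot\kappa e_1$ and $u=\beta'^\top\phi+\bar v$. Differentiating \eqref{eq:path} at $t=0$ gives
\[
\E u=0,\qquad H\dot\theta+C\beta'+\E_\mu[gv]=0 .
\]
Moreover,
\[
\frac{dP^t}{dP}=\frac{r_{\psi_t}}{r_{\psi(\theta_t)}}\,(1+t\bar v_{\theta_t}).
\]
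The functions $\bar v_\theta$ are uniformly bounded. By B2, $\bar v_\theta/r_{\psi(\theta)}\to\bar v/r$ in $L^1(P)$, so $\bar v_\theta\to\bar v$ in $P$-probability. For $v=0$ this is trivial and B2 is not needed. Hence $t^{-1}(\sqrt{dP^t/dP}-1)\to u/2$ in probability, and also in $L^2(P)$ by the mean value theorem and the envelope in B1. So $P^t$ and $\mu_t$ are differentiable in quadratic mean with scores $u$ and $v$. By \cite[Theorem 7.2]{vdv}, the log-likelihood ratio of the two samples has the required expansion with $h=(u,\lambda v)$.

Let $a=a_\omega$. Since $\E[a\phi^\top]=-C$ and $\E_\mu[v\,(ra)\circ G]=\E[a\bar v]$,
\[
\langle\iota_a,h\rangle=H^{-1}\big(-C\beta'-\E_\mu[gv]\big)=\dot\theta .
\]
It remains to identify the linear space $\cT$ of all such $h$. For $(e,e')\in\cH$,
\[
\langle(e,e'),h\rangle=\beta^\top\E[e\phi]+\E_\mu\big[v\,((re)\circ G+e')\big].
\]
If $\beta$ and $v$ both vary, this vanishes identically exactly when $\E[e\phi]=0$ and $e'=-(re)\circ G$. So $\cT^\perp=\cK_1$. If $v=0$, then $\cT^\perp=\cK_2$, and simulated data of any size leave the likelihood ratio unchanged. The convolution theorem and Lemma~\ref{lem:proj} give (i) and (ii). Finally, the influence functions of Algorithm~\ref{alg:corr} satisfy $\langle\iota^*,h\rangle=\dot\theta$ on the respective spaces $\cT$. Regularity follows from Le Cam's third lemma.\qed

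\section{Proofs in Section~\ref{sec:mis}}\label{app:mis}

\subsection{Proof of Theorem~\ref{thm:gap}}

Apply \eqref{eq:pyth} with $a_\omega-a_\lambda=\omega\gamma/\lambda$ and with $w_fS-a_\lambda=\omega(\varrho+\gamma/\lambda)$.\qed

\subsection{Proof of Theorem~\ref{thm:counter}}

In \eqref{eq:ex}, $\ln(p_*/p_\theta)=(\rho^2+\theta^2)/2-\rho x_1-\theta x_2$, so A1 holds. Jensen's inequality conditional on $x_1$ shows that $\theta^*=0$ is the unique minimizer of $L$. Thus $r=e^{\rho^2/2-\rho x_1}$, $S=x_2$ and $G(z)=z+\rho e_1$. Differentiating $L(\theta)=\E f(r^{-1}e^{\theta x_2-\theta^2/2})$ twice gives $H=\E w_f>0$. We use only rotations and flows of smooth compactly supported fields. For these, all the functions in A2 and A3 grow at most exponentially, so both conditions hold.

The weights depend only on $x_1$, so
\[
a_{w_f}=w_fx_2,\qquad a_\omega=\bar\omega x_2,\qquad\text{where }\ \bar\omega=\omega\,\E w_f/\E\omega .
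\]
If the flow has velocity field $u$, then
\begin{equation}\label{eq:gex}
g(z)=\rho\,(rw_f)(G(z))\,u_1(z).
\end{equation}

(i) For the trivial flow $g=0$, so $a_\lambda=a_\omega$. Since $r$ takes every positive value and $w_f/\omega$ is not constant, $\bar\omega\ne w_f$ on an open set. Then \eqref{eq:pyth} gives $\SA<\Sigma_f$.

Next let $\varphi$ be the density of $\mu$. Choose a nonzero smooth $\chi\ge0$ with compact support, on which $(\bar\omega-w_f)\circ G$ is nonzero and of one sign. For $\kappa\in\R$ take $u=\kappa(\partial_2\chi,-\partial_1\chi)/\varphi$. Its flow preserves $\mu$ because $\varphi u$ is divergence free. The only term of $\Sigma(a_\omega)-\Sigma(a_{w_f})$ that depends on $\kappa$ is the covariance with $g$. By \eqref{eq:gex} and integration by parts in $z_2$,
\[
H^2(\SA-\Sigma_f)=\text{const}-\frac{2\kappa\rho}{\lambda}\int\big(r^2w_f(\bar\omega-w_f)\big)(G(z))\,\chi(z)\,dz .
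\]
The integral is nonzero, so a suitable $\kappa$ makes the right side positive.

(ii) Now $w_f=1$, $H=1$ and $u_1=-z_2/\rho$, so $g=-(rx_2)\circ G$. The latent term in $\Sigma(a_{w_f})$ vanishes, and $\Sigma_f=\Var(x_2)=1=\Sigma^*_\infty$. Using $\E\bar\omega=1$ and $\E r=e^{\rho^2}$,
\[
\SA=\E\bar\omega^2+\lambda^{-1}\E[r(\bar\omega-1)^2]=1+\E\big[(\bar\omega-1)^2/\omega\big]=2+\frac{e^{\rho^2}}\lambda-\frac1{\E\omega}.
\]
Finally, $\omega\ge\lambda/(1+\lambda)$ on $\{x_1\ge\rho/2\}$, so $1/\E\omega=O(\rho e^{\rho^2/8})$ as $\rho\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:norate}}

Partition $[0,1)$ into intervals $J_k$ of length $2^{-k}$, $k\ge1$, and divide $J_k$ into $2N_k$ equal cells. Let $\pi_k$ be a bijection from the labels $\{\pm1\}\times\{1,\dots,N_k\}$ to these cells, and let $\xi=s$ on the cell $\pi_k(s,i)$. From the digits of one uniform latent variable, the generator draws $k$ with probability $2^{-k}$, a uniform index $i\le N_k$, and two uniform variables $V,V'$. It sets $s=1$ if $V<(1+\theta)/2$ and $s=-1$ otherwise. It returns the point at relative position $V'$ in the cell $\pi_k(s,i)$. Then $p_\theta=1+\theta\xi$, and the generator is continuous in probability.

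For signs $\sigma_k$, let $p_*=1+\sigma_k\xi/4$ on $J_k$. Real data can be produced by the same mechanism, with $\sigma_k/4$ in place of $\theta$ on $J_k$. With $\alpha=\sum_{\sigma_k=1}2^{-k}$ we have $L=\alpha L_++(1-\alpha)L_-$, where
\[
L_\pm(\theta)=\frac12\sum_{s\in\{-1,1\}}(1\pm s/4)\,f\Big(\frac{1+s\theta}{1\pm s/4}\Big).
\]
These functions have positive second derivatives and minimizers $\pm1/4$. So $\theta^*\in[-1/4,1/4]$, and by compactness
\[
\frac{d\theta^*}{d\alpha}=\frac{L_-'-L_+'}{L''}(\theta^*)\ge c>0\qquad(0\le\alpha\le1).
\]
Flipping $\sigma_k$ thus moves $\theta^*$ by at least $c2^{-k}$. Choose increasing $n_k$ with $2\epsilon_{n_k}<c2^{-k}$, and take $N_k\ge2^k(n_k^2+n_km_{n_k})$. Give all the $\sigma_k$ and $\pi_k$ independent uniform priors.

Fix $k$, take $n=n_k$, and condition on everything outside $J_k$. Reveal the values of $\pi_k$ only when they are needed. Consider the ideal experiment in which each real observation in $J_k$, and each newly queried label, receives a uniformly chosen unused cell. What the estimator sees there does not depend on $\sigma_k$, and its queries are independent of the labels of the real observations.

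The actual and ideal experiments can be coupled to agree unless a real label is repeated or queried. Each label has probability at most $1/N_k$, so this event has probability at most $(n^2+nm_n)/N_k\le2^{-k}$. The laws of $\hat\theta_{n_k}$ under the two values of $\sigma_k$ are therefore within $2^{1-k}$ in total variation. The two intervals of radius $\epsilon_{n_k}$ about the corresponding targets are disjoint. Hence the prior average of $\Pr(|\hat\theta_{n_k}-\theta^*|>\epsilon_{n_k})$ is at least $1/2-2^{-k}$. By the reverse Fatou lemma, some realization of the prior has upper limit at least $1/2$.\qed

\section{Proofs in Section~\ref{sec:correct}}\label{app:correct}

\subsection{Proof of Corollary~\ref{cor}}

Here $r=1$ and $w_f=f''(1)$. The gradient $\nabla_xD_{\psi^*}$ vanishes Lebesgue-almost everywhere on $\{D_{\psi^*}=0\}$, and this set has $P_\theta$-probability one for $\theta$ near $\theta^*$. So $g(Z;\theta,\psi^*+\kappa e_1)=0$ almost surely for all such $\theta$ and all small $\kappa$. This gives $g=0$, $H=CJ$ and $Ce_1=0$. By \eqref{eq:C}, $H=f''(1)\cI$ and $\E S=0$. All weights are constant and $S$ is in the span of $\phi$, so $a_\omega=a_{w_f}=a_\lambda=\Pi_0(w_fS)=f''(1)S$. Substitution gives the result.\qed

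\subsection{Proof of Theorem~\ref{thm:univ}}

Steps 1 and 2 of the algorithm use $O(n^{5/8})$ evaluations, so $m'/m\to1$.

\medskip\noindent\textit{Step I: the pilot.}
Let $d_K$ be the Kolmogorov distance. By C2,
\[
d_K(P_{\theta^*+h},P)=\sup_x\big|\E[h^\top S\,\mathbf 1\{X\le x\}]\big|+o(\|h\|).
\]
The supremum is a norm in $h$ because $\cI\succ0$. Together with C1, this shows that $d_K(P_\theta,P)$ lies between two positive multiples of $\|\theta-\theta^*\|$ on $\Theta$. An empirical law of $N$ points has mean squared Kolmogorov error $O(1/N)$, uniformly over the underlying law \cite[Section 2.14]{vw}. The largest error among the $O(n^{1/8})$ samples is thus $O_p(n^{-3/16})=o_p(\delta^2)$. Some grid point is within $O(\delta^2)$ of $\theta^*$, so $\theta_1-\theta^*=O_p(\delta^2)$.

\medskip\noindent\textit{Step II: the score.}
Let $q_\theta$ be the vector of cell probabilities under $P_\theta$, let $q=q_{\theta^*}$, and let $S_n=\E[S\mid\cC_n]$. The partitions are nested and generate the Borel sets, so $S_n\to S$ in $L^2(P)$. In the Euclidean norm over cells, uniformly in $n$,
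\begin{equation}\label{eq:coarse}
\big\|\sqrt{q_{\theta^*+h}}-\sqrt q\,(1+h^\top S_n/2)\big\|=o(\|h\|).
\end{equation}
To see this, take a bounded centered $S'$ within $\epsilon$ of $S$ in $L^2(P)$. By C2, the Hellinger distance between $P_{\theta^*+h}$ and $(1+h^\top S')P$ is at most $\epsilon\|h\|+o(\|h\|)$, and passing to cells does not increase it. The cell probabilities of the second law have square roots $\sqrt q\,(1+h^\top\E[S'\mid\cC_n]/2+O(\|h\|^2))$. Also $\E[S'\mid\cC_n]$ is within $\epsilon$ of $S_n$. Letting $\epsilon\to0$ proves \eqref{eq:coarse}.

Frequencies $\hat q$ from $N$ draws of $P_\theta$ satisfy $\E\|\sqrt{\hat q}-\sqrt{q_\theta}\|^2\le(\ln n)/N=o(\delta^4)$. With $y_i=2(\sqrt{\hat q_i}-\sqrt{\hat q_0})/\delta$, Step I and \eqref{eq:coarse} give
\[
\|\sqrt{\hat q_0}-\sqrt q\|=O_p(\delta^2),\qquad\|y_i-S_{n,i}\sqrt q\|=o_p(1).
\]
Let $s_i$ be $S_{n,i}$ clipped to $[-\ln n,\ln n]$, so that $s_i\to S_i$ in $L^2(P)$. Clipping is a contraction, so $|\hat s_i-s_i|\sqrt{\hat q_0}\le|y_i-s_i\sqrt{\hat q_0}|$ on every cell. Hence
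\[
\|\hat s_i-s_i\|_{L^2(P)}\le\|y_i-s_i\sqrt q\|+3(\ln n)\|\sqrt{\hat q_0}-\sqrt q\|=o_p(1).
\]
It follows that $\hat s\to S$ in $L^2(P)$ and $\hat\cI\to\cI$, both in probability.

\medskip\noindent\textit{Step III: the recursion.}
Put $\ell_*=\cI^{-1}S$. There are events of probability tending to one on which $\|\theta_1-\theta^*\|\le\delta$, $\|\ell\|_\infty=O(\ln n)$ and $\|\ell-\ell_*\|_{L^2(P)}=o(1)$, uniformly. We condition on $X_1,\dots,X_N$ and on the draws of Steps 1 and 2 within these events. The bounds below are uniform in the conditioning and in $\|\theta-\theta^*\|\le2\delta$, a ball that contains all the iterates.

By C2,
\begin{align*}
\E_{P_\theta}\ell-\E\ell&=2\int\ell\sqrt{dP}\,(\sqrt{dP_\theta}-\sqrt{dP})+\int\ell\,(\sqrt{dP_\theta}-\sqrt{dP})^2\\
&=\theta-\theta^*+o(\|\theta-\theta^*\|),
\end{align*}
because $\E[\ell S^\top]\to I$ and $\delta\ln n\to0$. The total variation distance between $P_\theta$ and $P$ is $O(\delta)$, and $\delta\ln^2n\to0$, so $\Var_{P_\theta}(\ell)\to\cI^{-1}$.

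Let $\zeta=\bar\ell-\E\ell$, and let $\xi_j$ be the $j$th batch average minus its conditional mean $\E_{P_{\theta_j}}\ell$. Then
\[
Y_j-\theta^*=\zeta-\xi_j+o(1)\|\theta_j-\theta^*\|,
\]
where $\E\|\zeta\|^2=O(1/n)$ and $\E\|\xi_j\|^2=O(2^{-j})$ in both versions. Projection onto a ball containing $\theta^*$ does not increase the distance to $\theta^*$. For large $n$, the root mean squared errors $\varepsilon_j$ of $\theta_j$ therefore satisfy
\[
\varepsilon_{j+1}\le\varepsilon_j/2+O(n^{-1/2}+2^{-j/2}),\qquad\varepsilon_1\le1 .
\]
By induction, $\varepsilon_j=O(n^{-1/2}+2^{-j/2})$. Hence $\sum_jm_j\varepsilon_j/m'=O(n^{-1/2}+m^{-1/2})=O(n^{-1/2})$, and
\begin{equation}\label{eq:final}
\hat\theta-\theta^*=\zeta-\frac1{m'}\sum_jm_j\xi_j+o_p(n^{-1/2}).
\end{equation}

\medskip\noindent\textit{Step IV: the limit.}
In the plain version, order the real observations before the batch draws. The main term of \eqref{eq:final}, multiplied by $\sqrt n$, is then a martingale with increments $O(n^{-1/2}\ln n)$. Its conditional variances sum to $(1+1/\lambda)\cI^{-1}+o(1)$. The martingale central limit theorem proves (i).

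For (ii), we first show that $\ell\circ G_\theta\to\ell_*\circ G$ in $L^2(\mu)$. Take a bounded continuous $F$ within $\epsilon$ of $\ell_*$ in $L^2(P)$. Then
\[
\E_{P_\theta}\|\ell-F\|^2\le\E\|\ell-F\|^2+O(\delta\ln^2n)\le\epsilon^2+o(1),
\]
and $F\circ G_\theta\to F\circ G$ in $L^2(\mu)$ by C3. Letting $\epsilon\to0$ proves the claim.

Let $\mathsf E_M$ be conditional expectation given the partition of $[0,1]$ into $M$ equal intervals. It converges strongly to the identity on $L^2(\mu)$ as $M\to\infty$. In the stratified version,
\[
m_j\,\E\big[\|\xi_j\|^2\mid\text{past}\big]=\|(I-\mathsf E_{m_j})(\ell\circ G_{\theta_j})\|^2_{L^2(\mu)}\le o(1)+2\|(I-\mathsf E_{m_j})(\ell_*\circ G)\|^2_{L^2(\mu)}.
\]
The last term is bounded and tends to zero as $j\to\infty$, while the weight $m_j/m'$ of each fixed batch tends to zero. The $\xi_j$ are martingale differences, so $\sum_jm_j\xi_j/m'$ has second moment $o(1/m)$. Finally, $\zeta=\Pn\ell_*+o_p(n^{-1/2})$, since $\ell\to\ell_*$ in $L^2(P)$ and $N=o(n)$. Now \eqref{eq:final} proves (ii).\qed

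\subsection{Proof of Theorem~\ref{thm:budget}}

Choose increasing $n_k$ with $(m_{n_k}+1)/n_k\le2^{-6k}$, and take $N_k\ge2^k(n_k^2+n_km_{n_k})$. From the digits of the latent variable, form independent variables $W\sim\cN(0,1)$ and $I_k$ uniform on $\{1,\dots,N_k\}$. For a table of numbers $\xi_{k,i}$ let
\[
F=W+\sum_{k\ge1}2^{-k}\xi_{k,I_k},
\]
with the series replaced by zero where it diverges. We use the following prior. The value $\theta^*$ is uniform on $[-1/2,1/2]$, the $\nu_k$ are i.i.d.\ $\cN(0,1)$ and independent of $\theta^*$, and the $\xi_{k,i}$ are conditionally independent $\cN(\nu_k,1)$. For almost every table the series converges almost surely. The law of $F$ is a Gaussian convolution, so it has a positive smooth density with Fisher information in $(0,1]$. Hence C1--C3 hold; see \cite[Example 7.8]{vdv} for C2.

Fix $k$, write $n=n_k$ and $m=m_{n_k}$, and reveal all the other rows of the table. Consider the ideal experiment in which each real observation uses a new $\cN(\nu_k,1)$ variable in place of its entry from row $k$. There the indices $I_k$ of the real observations are independent of everything the estimator sees. The actual and ideal experiments can be coupled to agree unless one of these indices is repeated or queried. This has probability at most $(n^2+nm)/N_k\le2^{-k}$.

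In the ideal experiment, the real data depend on $(\theta^*,\nu_k)$ only through $\tau=\theta^*+2^{-k}\nu_k$. The queries reveal at most $m$ entries of row $k$, which in order of first appearance are i.i.d.\ $\cN(\nu_k,1)$. Complete them to a vector $Y$ of length $m$. Then $\hat\theta_n$ is a function of $\tau$, $Y$ and independent noise.

Given $Y$, the variable $\nu_k$ is normal with variance $1/(m+1)$. The joint conditional density of $(\tau,\nu_k)$ is at most that of $\nu_k$, because the prior density of $\theta^*$ is at most one. For fixed $\tau$, $Y$ and noise, the event $|\hat\theta_n-\theta^*|\le t$ confines $\nu_k$ to an interval of length $2^{k+1}t$. Integrating over $|\tau|\le1$ gives
\[
\Pr(|\hat\theta_n-\theta^*|\le t)\le\Pr(|\tau|>1)+\frac{2\cdot2^{k+1}t\sqrt{m+1}}{\sqrt{2\pi}}\le4^{1-k}+2^{k+1}t\sqrt{m+1}.
\]
Take $t=2^k/\sqrt n$. In the actual experiment, the prior average of $\Pr(\sqrt{n_k}\,|\hat\theta_{n_k}-\theta^*|\le2^k)$ is then at most $2^{-k}+4^{1-k}+2^{1-k}$. This is summable in $k$, so these probabilities tend to zero for almost every $(\theta^*,F)$.\qed

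\end{appendices}
\end{document}
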